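\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathop{\mathrm{conv}}\nolimits}
\newcommand{\lin}{\mathop{\mathrm{lin}}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Incidences between faces of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

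\begin{abstract}
Consider a $d$-dimensional convex polytope whose slack matrix can be scaled so that its non-zero entries lie in $[1,\kappa]$. We prove that arbitrary families $X$ and $Y$ of its faces, of dimensions $k$ and $k+1$, have at most $C(d,\eps)\,\kappa^{\eps}(|X|+|Y|)$ incidences, for every $\eps>0$. For $d\geq 6$ we show that such a bound fails for every pair of non-consecutive dimensions. As a consequence, in every subcomplex of the polytope the number of flags is at most $C(d,\eps)\,\kappa^\eps$ times the number of faces. For polytopes with integer data bounded by $R$, this gives a hereditary form of the inequality between flags and faces asked for by B\'ar\'any, up to a factor $R^{o(1)}$. We do not obtain a constant factor. The proof turns a dense family of incidences into a random pair of nested subspaces and shows that convexity rules out such a pair.
\end{abstract}

\maketitle

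\section{Introduction}
\subsection{Flags and face numbers}
Let $P\subset\R^d$ be a $d$-dimensional convex polytope. Write $N(P)$ for the number of its faces and $\Phi(P)$ for the number of its flags, that is, of maximal chains of faces. B\'ar\'any asked whether
\begin{equation}\label{eq:barany}
\Phi(P)\leq c_d\,N(P)
\end{equation}
with a constant depending only on $d$; see~\cite{FFK} for a recent account and~\cite{Kalai} for a survey of flag numbers. The inequality is immediate for simple and for simplicial polytopes. In small dimensions it follows from Euler's formula. A $3$-polytope has at most $12$ flags per $2$-face, and summation over the facets shows that a $4$-polytope has at most $24$ flags per $2$-face.

For lattice polytopes, B\'ar\'any and Larman~\cite{BL} bounded $\Phi(P)$ in terms of the volume; see also Dillon~\cite{Dillon}. The work closest to ours is~\cite{FFK}, which studies bounds for $\Phi(P)$ by powers of $N(P)$. The size of the face lattice and the size of triangulations also govern the running time of convex hull algorithms on degenerate input; see Avis, Bremner and Seidel~\cite{ABS}.

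Behind~\eqref{eq:barany} there is a stronger question. Can a family of $k$-faces and a family of $(k+1)$-faces of a polytope have many more incidences than members? Linear algebra alone does not prevent this. The points and lines of the Szemer\'edi--Trotter configuration are subspaces of consecutive dimensions with a polynomial excess of incidences. Convexity alone does not prevent it either, because the same configuration is formed by some vertices and $2$-faces of a lattice $5$-polytope. We shall see that the two properties cannot be combined as long as the coordinates have polynomial size.

\subsection{Outline of the paper}
Our bounds are expressed through the slack ratio of a polytope, which is defined in Section~\ref{sec:prelim} along with the other tools we need. Section~\ref{sec:main} states the results and reduces them to a theorem on random pairs of subspaces. This theorem is proved in Sections~\ref{sec:magnify} and~\ref{sec:proof}.

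Three of the devices we use are known in other settings. The passage to a subgraph which maximizes a weighted density goes back to Erd\H{o}s and Simonovits~\cite{ES}. Rescaling the two factors of a bounded low-rank matrix is standard in the study of slack matrices; see, for example, Dong and Rothvoss~\cite{DR}. Magnifying a measure on small sets selected by entropy is in the spirit of Furstenberg~\cite{Fur}. We prove the versions that we need.

\section{Slack ratios, compact sets and entropy}\label{sec:prelim}
\subsection{Notation}
The closed unit ball is denoted by $\bB$, and $\Pi_L$ is the orthogonal projection onto a linear subspace $L$. Let $\cF_k(P)$ be the set of $k$-dimensional faces of $P$. Both $\varnothing$ and $P$ count as faces. For two families $X,Y$ of faces put
$$
e(X,Y):=|\{(F,G)\in X\times Y: F\subset G\}|.
$$
A \emph{subcomplex} of $P$ is a family $\cK$ of faces which contains all faces of each of its members. A \emph{flag of length $r$} in $\cK$ is a chain $\varnothing=F_0\subset F_1\subset\dots\subset F_r$ in $\cK$ with $\dim F_i=i-1$.

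\subsection{The slack ratio}
Put $n=d+1$ and consider the cone in $\R^n$ spanned by $P\times\{1\}$. Choose a generator $r_v$ on the ray over each vertex $v$, and an inner normal $u_J$ of the cone for each facet $J$ of $P$. The numbers $\ip{u_J}{r_v}\geq 0$ form the slack matrix of $P$. The \emph{slack ratio} $\kappa(P)$ is the least $\kappa$ such that, for some choice of the lengths of these vectors, all non-zero entries lie in $[1,\kappa]$. It is unchanged by polarity, which transposes the matrix, and by forming a pyramid, which adds a diagonal block of size one.

Say that $P$ has \emph{integer data bounded by $R\geq1$} if its vertices lie in $\mathbb Z^d\cap[-R,R]^d$, or if it is defined by inequalities with integer coefficients and right-hand sides in $[-R,R]$. In both cases the slacks can be taken to be $n\times n$ determinants with integer entries in $[-R,R]$. Hence
\begin{equation}\label{eq:integer}
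\kappa(P)\leq n!\,R^{n}.
\end{equation}

\begin{lemma}\label{lem:rescale}
Let $V,V'$ be bounded subsets of a Euclidean space of dimension at most $n$, and suppose that $|\ip{v'}{v}|\leq1$ for all $v\in V$, $v'\in V'$. Then there is an invertible linear map $S$ such that $|Sv|\leq\sqrt n$ and $|S^{-\top}v'|\leq\sqrt n$ for all $v\in V$, $v'\in V'$.
\end{lemma}
\begin{proof}
After closing $V$ and adding a small ball around $0$, we may assume that $V$ is compact and spans the space. Choose a basis in $V$ of largest absolute determinant, and let $S$ map it to an orthonormal basis. By Cramer's rule, the coordinates of $Sv$ lie in $[-1,1]$. The coordinates of $S^{-\top}v'$ are the scalar products of $v'$ with the chosen basis vectors.
\end{proof}

\subsection{Compact sets and entropy}\label{subsec:facts}
The non-empty compact subsets of a compact metric space form a compact metric space under the Hausdorff distance. A map from a compact metric space into this space is Borel if its graph $\{(s,x):x\in K(s)\}$ is closed; see~\cite[Section~12.2]{SW}.

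For a random variable $Z$ with finitely many values we write
$$
H(Z\mid\eta):=\E\big[-\log p_\eta(Z)\big],\qquad p_\eta(z):=\P[Z=z\mid\eta].
$$
We have $H(Z\mid\eta)\leq H(Z\mid Z')$ if $Z'$ is a function of $\eta$. For fixed finite ranges, $H(Z\mid Z')$ is a continuous function of the joint law, and it vanishes if $Z=Z'$ a.s.

Finally, a compact metric probability space has a refining sequence of finite partitions into sets with null boundaries and with diameters tending to $0$. Given a Borel function $Z$ with finitely many values, assign to each part of positive probability the most probable value of $Z$ on it. By martingale convergence, the resulting functions $Z_k$ satisfy $\P[Z_k\neq Z]\to0$.

\section{Main results}\label{sec:main}
\subsection{Faces of consecutive dimensions}
\begin{theorem}\label{thm:main}
For every $d\geq2$ and $\eps>0$ there is a constant $C=C(d,\eps)$ with the following property. For every $d$-polytope $P$, every $k\in\{0,\dots,d-2\}$ and all families $X\subset\cF_k(P)$, $Y\subset\cF_{k+1}(P)$,
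$$
e(X,Y)\leq C\,\kappa(P)^{\eps}\,(|X|+|Y|).
$$
\end{theorem}

In dimensions $d\geq6$ the theorem covers all pairs of dimensions for which such a bound holds.

\begin{theorem}\label{thm:sharp}
Let $d\geq6$, $i\geq0$ and $i+2\leq j\leq d-1$. There are $\gamma>0$, a sequence of $d$-polytopes $P_m$, and non-empty families $X_m\subset\cF_i(P_m)$, $Y_m\subset\cF_j(P_m)$ such that
$$
\frac{e(X_m,Y_m)}{\kappa(P_m)^{\gamma}\,(|X_m|+|Y_m|)}\longrightarrow\infty .
$$
\end{theorem}
\begin{proof}
We start with the usual point--line grid and lift it by the Veronese map. For $m\geq3$ let
$$
Q_m:=\conv\{(x,y,x^2,xy,y^2):x,y\in\mathbb Z,\ 1\leq x\leq m,\ 1\leq y\leq2m^2\}\subset\R^5.
$$
Affine functions on $\R^5$ correspond to polynomials of degree at most $2$ in $x,y$. Thus $Q_m$ is a $5$-polytope, and all $2m^3$ listed points are vertices. For integers $1\leq\alpha\leq m$ and $1\leq\beta\leq m^2$, the polynomial $(y-\alpha x-\beta)^2$ exposes a $2$-face with $m$ vertices.

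For $j\in\{2,3,4\}$ choose a $j$-face containing each of these $m^3$ faces. A conic contains at most two lines, so no face is chosen more than twice. We obtain at least $m^4/2$ incidences among at most $3m^3$ vertices and $j$-faces. By~\eqref{eq:integer}, $\kappa(Q_m)$ is bounded by a power of $m$.

Describe a pair of dimensions by the triple $(i,\,j-i,\,d-1-j)$. We have settled $(0,2,2)$, $(0,3,1)$ and $(0,4,0)$, and polarity adds $(1,3,0)$ and $(2,2,0)$. Passing to a pyramid raises any one entry by $1$: join the apex to the faces of both families, to those of the second only, or to none. Every triple with middle entry at least $2$ and sum at least $5$ dominates one of the five triples above.
\end{proof}

\subsection{Flags in subcomplexes}
\begin{theorem}\label{thm:flags}
For every $d\geq2$ and $\eps>0$ there is a constant $C=C(d,\eps)$ such that every subcomplex $\cK$ of every $d$-polytope $P$ has at most $C\,\kappa(P)^\eps\,|\cK|$ flags of any given length.
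\end{theorem}

Together with~\eqref{eq:integer}, this gives the following.

\begin{corollary}\label{cor:lattice}
If $P$ has integer data bounded by $R$, then every subcomplex $\cK$ of $P$ has at most $C(d,\eps)R^\eps|\cK|$ flags. In particular, $\Phi(P)\leq C(d,\eps)R^\eps N(P)$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:lattice} falls short of~\eqref{eq:barany}. It loses a subpolynomial factor, and this factor depends on the size of the coordinates. Our constants come from a compactness argument and are not explicit.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:flags} assuming Theorem~\ref{thm:main}]
By Theorem~\ref{thm:main}, every non-empty subgraph of the incidence graph between $\cF_k(P)$ and $\cF_{k+1}(P)$ has a vertex of degree at most $\Delta:=\max(1,2C\kappa(P)^\eps)$. Delete such vertices one at a time, and \emph{charge} each incidence to the face that is deleted first. Charge the pair $(\varnothing,v)$ to the vertex $v$, and the pair $(J,P)$ to the facet $J$. Then each face is charged with at most $\Delta$ incidences with faces of the next higher dimension, and at most $\Delta$ with faces of the next lower dimension.

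Fix a length $r\leq n$. For $1\leq i<r$ let $\sigma_i$ be the involution on flags of length $r$ in $\cK$ which replaces $F_i$ by the other face between $F_{i-1}$ and $F_{i+1}$. For $0\leq j<i\leq r$ put $\tau_{j,i}:=\sigma_{j+1}\cdots\sigma_{i-1}$, so that $\tau_{j,j+1}$ is the identity. This bijection fixes $F_0,\dots,F_j$. Let $E_{j,i}$ be the face with index $j+1$ in the image of the flag. Each successive flip produces a face which lies in $F_i$ but not in $F_{i-1}$. Therefore
\begin{equation}\label{eq:join}
F_i\text{ is the smallest face containing }F_{i-1}\text{ and }E_{j,i}.
\end{equation}

Call a flag \emph{$j$-reduced} if $(F_{i-1},F_i)$ is charged to $F_i$ for all $i\leq j$. Call it \emph{$j$-terminal} if, in addition, $(F_j,E_{j,i})$ is charged to $F_j$ for all $i>j$. Given $F_j$, there are at most $\Delta^j$ choices for the lower part of a $j$-terminal flag. By~\eqref{eq:join} there are at most $\Delta^{r-j}$ choices for its upper part.

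Every flag is $0$-reduced, and every $r$-reduced flag is $r$-terminal. If a flag is $j$-reduced but not $j$-terminal, then one of the $r-j$ maps $\tau_{j,i}$ makes it $(j+1)$-reduced. So each flag is mapped to a $j$-terminal one, for some $j$, by one of at most $r!$ bijections associated with this $j$. Summing over $j$ and $F_j$, we find at most $r!\,\Delta^r|\cK|$ flags. It remains to replace $\eps$ by $\eps/n$.
\end{proof}

\subsection{Method of proof of Theorem~\ref{thm:main}}
Fix integers $1\leq a<n$. Let $\bX$ be the set of pairs $F=(U_F,y_F)$, where $U_F\subset\R^n$ is a linear subspace of dimension $a-1$ and $y_F\in U_F\cap\bB$. Let $\bY$ be the set of pairs $G=(U_G,h_G)$, where $U_G\subset\R^n$ is a linear subspace of dimension $a$ and $h_G\in U_G^\perp\cap\bB$. Both are compact metric spaces.

A \emph{random incidence} is a random element $(F,G)$ of $\bX\times\bY$ with $U_F\subset U_G$ a.s. We call it \emph{convex} if $\ip{h_{G'}}{y_{F'}}\geq0$ for every $F'$ in the support of $F$ and every $G'$ in the support of $G$. We call it \emph{spread} if there are $c\geq1$ and $\eps>0$ such that
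\begin{equation}\label{eq:spread}
\P[F\in X,\ G\in Y]\leq c\,t^\eps\big(\P[F\in X]+\P[G\in Y]\big)
\end{equation}
for all $t>0$ and all Borel sets $X\subset\bX$, $Y\subset\bY$ with $\ip{h_{G'}}{y_{F'}}\leq t$ for $F'\in X$, $G'\in Y$.

\begin{theorem}\label{thm:random}
No random incidence is both convex and spread.
\end{theorem}

We first deduce Theorem~\ref{thm:main}. The remaining two sections are devoted to Theorem~\ref{thm:random}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:random}]
Fix $k$ and put $a=k+2$. Scale the vectors $r_v,u_J$ so that the non-zero slacks lie in $[1,\kappa(P)]$. For a face $F$ let $U_F:=\lin(F\times\{1\})$. For a $k$-face $F$ let $y_F$ be the sum of a basis of $U_F$ consisting of vectors $r_v$. For a $(k+1)$-face $G$ let $h_G$ be the sum of a basis of $U_G^\perp$ consisting of vectors $u_J$. Then
$$
\ip{h_G}{y_F}=0\ \text{ if }F\subset G,\qquad 1\leq\ip{h_G}{y_F}\leq n^2\kappa(P)\ \text{ otherwise}.
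$$
Let $s(X,Y)$ be the maximum of $1$ and of the numbers $\ip{h_G}{y_F}$ with $F\in X$, $G\in Y$. It suffices to bound
\begin{equation}\label{eq:ratio}
\frac{e(X,Y)}{s(X,Y)^\eps\,(|X|+|Y|)}
\end{equation}
by a constant depending on $d$ and $\eps$.

Suppose that~\eqref{eq:ratio} is unbounded along a sequence of polytopes. In the $m$-th polytope choose $X_m,Y_m$ maximizing it, and put
$$
s_m:=s(X_m,Y_m),\qquad D_m:=\frac{e(X_m,Y_m)}{|X_m|+|Y_m|}.
$$
We may assume that $D_m\to\infty$. In the incidence graph on $X_m\cup Y_m$ every degree is at least $D_m$, since deleting a face of smaller degree would increase~\eqref{eq:ratio}.

By Lemma~\ref{lem:rescale}, a linear change of coordinates and a scaling bring all $y_F$ and $h_G$, $F\in X_m$, $G\in Y_m$, into $\bB$, while dividing their scalar products by $ns_m$. From now on we use the new vectors and subspaces, and regard $X_m\subset\bX$, $Y_m\subset\bY$.

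We claim that $s_m\to\infty$. Two distinct $k$-faces $F,F'$ lie in at most one common $(k+1)$-face. So, once $D_m\geq2$, for distinct $F,F'\in X_m$ some $G\in Y_m$ contains $F$ but not $F'$. This gives $|y_F-y_{F'}|\geq1/(ns_m)$. Since $|X_m|\geq D_m\to\infty$, the claim follows.

Let $\mu_m$ be the uniform distribution on the incident pairs in $X_m\times Y_m$. Suppose that $X\subset X_m$, $Y\subset Y_m$, and that all scalar products on $X\times Y$ are at most $t\geq1/(ns_m)$. Then $s(X,Y)\leq nts_m$, and maximality gives
$$
e(X,Y)\leq(nt)^\eps D_m(|X|+|Y|)\leq(nt)^\eps\big(e(X,Y_m)+e(X_m,Y)\big).
$$
Thus $\mu_m$ satisfies~\eqref{eq:spread} with $c=n^\eps$ for all $t\geq1/(ns_m)$.

Let $\mu$ be a weak limit of a subsequence of the $\mu_m$. Inclusion of subspaces and non-negativity of scalar products are closed conditions, so $\mu$ is the law of a convex random incidence. Let $X,Y$ be compact sets with scalar products at most $t$, and let $t'>t$. On small closed neighbourhoods of $X$ and $Y$ the scalar products are at most $t'$. Apply the inequality for $\mu_m$ to these neighbourhoods, use the portmanteau theorem, shrink the neighbourhoods, and let $t'\downarrow t$. This proves~\eqref{eq:spread} for $\mu$ and compact sets. It extends to Borel sets by inner regularity. So $\mu$ is spread, contrary to Theorem~\ref{thm:random}.
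\end{proof}

\section{Magnifying a random incidence}\label{sec:magnify}
Throughout this section, $(F,G)$ is a convex and spread random incidence. We condition on $G$ lying in smaller and smaller sets and magnify the directions transversal to $U_G$. In the limit, the spaces $U_G$ become graphs of linear maps over one fixed space $W$.

For linear maps $M:W\to W^\perp$ and vectors $\xi\in W^\perp$, define the \emph{width} of a set of pairs $(M,\xi)$ as the supremum of $|(M-M')^\top\xi'|$ over all pairs $(M,\xi)$, $(M',\xi')$ in the set.

\begin{proposition}\label{prop:magnify}
There are an $a$-dimensional subspace $W\subset\R^n$, a compact set $A\subset W$, and a random triple $(T,M,\xi)$ with the properties below. Here $T$ is a linear hyperplane in $W$, the map $M:W\to W^\perp$ is linear, $\xi\in W^\perp$, and $\|M\|,|\xi|\leq b:=2\sqrt n$. Denote the support of $(M,\xi)$ by $\Sigma$.
\begin{enumerate}
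\item[(a)] $T$ is independent of $(M,\xi)$. If $T'$ is an independent copy of $T$, then $A\cap T\neq A\cap T'$ a.s.
\item[(b)] $\ip{\xi''}{(M'-M'')x}\geq0$ for all $(M',\xi'),(M'',\xi'')\in\Sigma$ and $x\in A$.
\item[(c)] There is $t_0>0$ such that, for every finite Borel partition of $\Sigma$ into classes of width at most $t_0$, the class containing $(M,\xi)$ is not a.s.\ a function of $(T,M\Pi_T)$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas. Let $\mathcal C$ be the closed convex cone of all $y\in\R^n$ with $\ip{h_{G'}}{y}\geq0$ for every $G'$ in the support of $G$. For a subspace $U$ put
$$
K(U):=\mathcal C\cap U\cap\bB.
$$
This is a Borel function of $U$ by Section~\ref{subsec:facts}. By convexity of the random incidence, $y_{F'}\in K(U_{F'})$ for all $F'$ in the support of $F$.

Fix regular conditional distributions of $F$ given $G$, and of $G$ given $F$. We discard null sets so that all values of $F$ and $G$ considered below lie in the respective supports, and their conditional distributions are concentrated on incident values.

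\begin{lemma}\label{lem:diffuse}
Let $F'$ be a conditionally independent copy of $F$ given $G$. Then $K(U_F)\neq K(U_{F'})$ a.s.
\end{lemma}
\begin{proof}
Let $p$ be the probability that the two sets coincide, and let $t>0$. Partition the space of non-empty compact subsets of $\bB$ into finitely many Borel classes of diameter at most $t$. Let $X_i$ be the set of values of $F$ for which $K(U_F)$ lies in the $i$-th class. Let $Y_i$ be the set of values of $G$ for which $i$ is the least index maximizing $\P[F\in X_i\mid G]$. Then
$$
\sum_i\P[F\in X_i,\ G\in Y_i]=\E\max_i\P[F\in X_i\mid G]\geq\E\sum_i\P[F\in X_i\mid G]^2\geq p.
$$
Take $F_1\in X_i$ and $G_1\in Y_i$. There is $F_2\in X_i$ with $U_{F_2}\subset U_{G_1}$. The vector $y_{F_1}\in K(U_{F_1})$ is within distance $t$ of $K(U_{F_2})\subset U_{G_1}$, so $\ip{h_{G_1}}{y_{F_1}}\leq t$. Summing~\eqref{eq:spread} over $i$, we get $p\leq2ct^\eps$. Now let $t\downarrow0$.
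\end{proof}

Let $\nu_G$ be the conditional law of $U_F$ given $G$. The triple
$$
\Theta(G):=(U_G,\,K(U_G),\,\nu_G)
$$
is a random element of a compact metric space; we use the maximum of the three distances. By Lemma~\ref{lem:diffuse} we can choose a value $G_0$ such that $\Theta(G_0)$ lies in the support of $\Theta(G)$, and such that $K(U)$ has no atoms when $U$ has the law $\nu_{G_0}$. Put
$$
W:=U_{G_0},\qquad A:=K(W),\qquad\nu:=\nu_{G_0}.
$$
Then $\nu$ is a law on the hyperplanes of $W$, and $K(T)=A\cap T$ for every such hyperplane $T$.

Let $B_m^0$ be the set of values of $G$ for which $\Theta(G)$ is within distance $1/m$ of $\Theta(G_0)$. It has positive probability. We consider only $m$ so large that, for $G\in B_m^0$, the space $U_G$ is the graph of a linear map $M_G:W\to W^\perp$ with $\|M_G\|\leq1$. Put $\xi_G:=\Pi_{W^\perp}h_G$. Since $h_{G'}$ is orthogonal to $U_{G'}$, we have
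\begin{equation}\label{eq:graph}
\ip{h_{G'}}{z}=\ip{\xi_{G'}}{(M_G-M_{G'})\Pi_Wz},\qquad G,G'\in B_m^0,\quad z\in U_G.
\end{equation}

For a Borel set $B\subset B_m^0$ of positive probability, let $w(B)$ be the width of $\{(M_G,\xi_G):G\in B\}$, and put
$$
p_B(F):=\P[G\in B\mid F],\qquad \ell(B):=\E[-\log p_B(F)\mid G\in B].
$$
The number $\ell(B)=\E[-p_B(F)\log p_B(F)]/\P[G\in B]$ is finite.

\begin{lemma}\label{lem:lower}
For every such $B$ we have $w(B)>0$ and
$$
\Psi(B):=\ell(B)+\frac\eps2\log w(B)\geq-\log(3c).
$$
\end{lemma}
\begin{proof}
Take $t>0$ with $t\geq w(B)$. We show that
\begin{equation}\label{eq:return}
\E[p_B(F)\mid G\in B]\leq3c\,t^{\eps/2}.
\end{equation}
We may assume that $t\leq1$. Put $\theta:=t^{\eps/2}$ and $X:=\{p_B\geq\theta\}$. Every element of $X$ is incident with some element of $B$. By~\eqref{eq:graph}, the scalar products on $X\times B$ are therefore at most $t$. Markov's inequality gives $\P[F\in X]\leq\P[G\in B]/\theta$, and~\eqref{eq:spread} yields
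$$
\P[F\in X\mid G\in B]\leq c\,t^\eps(1/\theta+1)\leq2c\theta.
$$
Outside $X$ we have $p_B<\theta$, so~\eqref{eq:return} follows. By Jensen's inequality, $\ell(B)\geq-\log(3c\,t^{\eps/2})$. Since $\ell(B)$ is finite, $w(B)>0$, and we can take $t=w(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:magnify}]
By Lemma~\ref{lem:lower}, there is $B_m\subset B_m^0$ such that $\Psi(B_m)$ exceeds the infimum of $\Psi$ over the subsets of $B_m^0$ by at most $1$. Put $w_m:=w(B_m)$. Write $\P_m$ and $H_m$ for probability and entropy conditioned on $G\in B_m$.

Suppose that $B_m$ is partitioned into finitely many Borel sets $B^i$, and that those of positive probability satisfy $w(B^i)\leq tw_m$. For these,
$$
\ell(B^i)\geq\ell(B_m)+\frac\eps2\log\frac1t-1.
$$
Let $Z$ be the index of the set containing $G$. Since $\P_m[Z=i\mid F]=p_{B^i}(F)/p_{B_m}(F)$, we have
$$
\sum_i\P_m[Z=i]\,\ell(B^i)=\ell(B_m)+H_m(Z\mid F).
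$$
Consequently,
\begin{equation}\label{eq:cost}
H_m(Z\mid F)\geq\frac\eps2\log\frac1t-1.
\end{equation}

Fix $G_m\in B_m$. For $G,G'\in B_m$ we have $|(M_G-M_{G_m})^\top\xi_{G'}|\leq2w_m$. By Lemma~\ref{lem:rescale} there is an invertible map $S_m$ of $W^\perp$ such that
$$
\widehat M_G:=S_m(M_G-M_{G_m}),\qquad\widehat\xi_G:=S_m^{-\top}\xi_G/w_m
$$
have norms at most $b$ for all $G\in B_m$. Note that
\begin{equation}\label{eq:scaled}
(\widehat M_G-\widehat M_{G'})^\top\widehat\xi_{G'}=\frac1{w_m}(M_G-M_{G'})^\top\xi_{G'},
\end{equation}
and that this vector has length at most $1$. Put $T_F:=\Pi_WU_F$. Along a subsequence, the law of $(T_F,\widehat M_G,\widehat\xi_G)$ under $\P_m$ converges weakly to the law of a triple $(T,M,\xi)$.

We prove (a). Conditioning on $G\in B_m$ does not change the conditional law of $F$ given $G$. Uniformly in $G\in B_m$, the law $\nu_G$ tends to $\nu$, and the distance between $T_F$ and $U_F$ tends to $0$. Hence $T$ has the law $\nu$ and is independent of $(M,\xi)$. The second assertion follows from the choice of $G_0$.

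We prove (b). Let $x\in A$ and $G,G'\in B_m$. There is $z\in K(U_G)$ with $|z-x|\leq1/m$. Since $\ip{h_{G'}}{z}\geq0$, formulas~\eqref{eq:graph} and~\eqref{eq:scaled} give
$$
\ip{\widehat\xi_{G'}}{(\widehat M_G-\widehat M_{G'})x}\geq-1/m.
$$
Letting $m\to\infty$ proves (b).

We prove (c) with $t_0:=\frac12e^{-4/\eps}$. Suppose that $Z$ is the index function of a finite partition of $\Sigma$ into classes of width at most $t_0$, and that $Z$ is a.s.\ a function of $(T,M\Pi_T)$. We approximate $Z$ in two ways, as in Section~\ref{subsec:facts}.

First, we obtain a function $Z_k$ on the compact space of all pairs of norm at most $b$, whose level sets have null boundaries. Here we give each null part of the $k$-th partition a new label of its own. For large $k$, every level set of $Z_k$ is either such a small part or lies in a small neighbourhood of a class of $Z$. By uniform continuity, all level sets then have width at most $2t_0$.

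Second, we obtain a function $Z_k'$ of $(T,M\Pi_T)$ whose level sets have null boundaries. We have $\P[Z_k\neq Z_k']\to0$, and a.s.\ both variables take values in the range of $Z$. So we can fix a large $k$ with $H(Z_k\mid Z'_k)<1$.

Now evaluate these two functions at $(T_F,\widehat M_G,\widehat\xi_G)$. By weak convergence, $H_m(Z_k\mid Z_k')<1$ for large $m$ in our subsequence. The space $U_F$ is the graph of the restriction of $M_G$ to $T_F$. Thus $(T_F,\widehat M_G\Pi_{T_F})$, and with it $Z'_k$, is a function of $F$. It follows that $H_m(Z_k\mid F)<1$. But~\eqref{eq:scaled} shows that~\eqref{eq:cost} applies to $Z_k$ with $t=2t_0$, and it gives $H_m(Z_k\mid F)\geq1$. This contradiction proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{sec:proof}
Suppose that a convex and spread random incidence exists, and take $W$, $A$ and $(T,M,\xi)$ from Proposition~\ref{prop:magnify}. Let $\Sigma_1$ be the support of $M$. For $L\in\Sigma_1$ define
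\begin{align*}
\Gamma(L)&:=\{\zeta\in W^\perp:|\zeta|\leq b,\ \ip{\zeta}{(L'-L)x}\geq0\text{ for all }L'\in\Sigma_1,\ x\in A\},\\
D(L)&:=\{(\zeta,L^\top\zeta):\zeta\in\Gamma(L)\}.
\end{align*}
These are non-empty compact sets, and both maps have closed graphs. By (b), $\xi'\in\Gamma(M')$ for all $(M',\xi')\in\Sigma$.

\subsection{Resampling the map along a hyperplane}
We claim that $D(M)$ is not a.s.\ a function of $(T,M\Pi_T)$. Partition the range of $D$ into finitely many Borel sets of Hausdorff diameter at most $\delta$, and pull this partition back to $\Sigma$. Let $(M',\xi')$ and $(M'',\xi'')$ lie in the same class. Since $(\xi'',M''^\top\xi'')\in D(M'')$, there is $\zeta$ with
$$
|\zeta-\xi''|\leq\delta,\qquad|M'^\top\zeta-M''^\top\xi''|\leq\delta.
$$
Hence $|(M'-M'')^\top\xi''|\leq(b+1)\delta$. For small $\delta$ all classes have width at most $t_0$, so the claim follows from (c).

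Let $M'$ be a conditionally independent copy of $M$ given $(T,M\Pi_T)$. By the claim, $D(M')\neq D(M)$ with positive probability. By symmetry, $D(M')\not\subset D(M)$ with positive probability.

If $\zeta\in\Gamma(M')$ and $M'^\top\zeta=M^\top\zeta$, then $\zeta\in\Gamma(M)$ and $(\zeta,M'^\top\zeta)\in D(M)$. Therefore, with positive probability,
\begin{equation}\label{eq:nonzero}
(M'-M)^\top\zeta\neq0\quad\text{for some }\zeta\in\Gamma(M').
\end{equation}

The maps $M$ and $M'$ agree on $T$ a.s. Since $T$ is a hyperplane in $W$, we can write
$$
(M'-M)x=\ip{u}{x}\,v,\qquad x\in W,
$$
where $u\in W$ is a unit normal of $T$, chosen measurably, and $v\in W^\perp$ is a random vector. Condition~\eqref{eq:nonzero} says that $\ip{\zeta}{v}\neq0$. Using a countable base of open balls, we find a fixed open ball $O\subset W^\perp$ and a fixed sign $\sigma\in\{-1,1\}$ such that the event
$$
\mathcal E:=\big\{v\in O,\text{ and some }\zeta\in\Gamma(M')\text{ satisfies }\sigma\ip{\zeta}{\cdot}>0\text{ on }O\big\}
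$$
has positive probability. This event is measurable. Indeed, its second condition asks for $\zeta\in\Gamma(M')$ with $|\zeta|=b$ and $\sigma\ip{\zeta}{\cdot}\geq0$ on $O$, which is a closed condition on $M'$.

\subsection{Comparing two hyperplanes}
Let $(T_1,M_1)$ and $(T_2,M_2)$ be conditionally independent copies of $(T,M')$ given $M$. Denote the corresponding vectors and events by $u_i,v_i$ and $\mathcal E_i$. Almost surely $M,M_1,M_2\in\Sigma_1$, and
$$
\P[\mathcal E_1\cap\mathcal E_2]=\E\big[\P[\mathcal E\mid M]^2\big]\geq\P[\mathcal E]^2>0.
$$
On $\mathcal E_1\cap\mathcal E_2$ choose vectors $\zeta_i\in\Gamma(M_i)$ as in the definition of $\mathcal E$. Since $v_2\in O$, both $\ip{\zeta_1}{v_2}$ and $\ip{\zeta_2}{v_2}$ are non-zero and have the sign $\sigma$.

Take $x\in A\cap T_1$. Then $M_1x=Mx$, and the definition of $\Gamma$ gives
\begin{align*}
0&\leq\ip{\zeta_1}{(M_2-M_1)x}=\ip{\zeta_1}{v_2}\,\ip{u_2}{x},\\
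0&\leq\ip{\zeta_2}{(M-M_2)x}=-\ip{\zeta_2}{v_2}\,\ip{u_2}{x}.
\end{align*}
It follows that $\ip{u_2}{x}=0$, that is, $x\in T_2$. Interchanging the two indices, we conclude that
$$
A\cap T_1=A\cap T_2
$$
with positive probability. But $T$ is independent of $M$, so $T_1$ and $T_2$ are independent copies of $T$. This contradicts (a) and completes the proof of Theorem~\ref{thm:random}. \qed

\end{document}
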